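\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\vol{\operatorname{vol}}
\def\grad{\operatorname{grad}}
\def\dv{\operatorname{div}}
\def\adj{\operatorname{adj}}
\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\def\const{\mathrm{const}}

\begin{document}

\title{Newton and Ivory theorems for quadrics of all signatures and for St\"ackel nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izmestiev and Tabachnikov extended the theorems of Newton and Ivory to ellipsoids in the spherical and hyperbolic spaces. They conjectured a magnetic version for quadrics of all signatures, and asked whether there is a version for St\"ackel nets. We settle both problems.

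On every nondegenerate spherical or hyperbolic quadric we construct a homeoidal current, together with a solution of Maxwell's equations that vanishes on one side and runs along the confocal quadrics on the other. On the sphere this solution is unique. In the hyperbolic space it is not always given by the Biot--Savart integral, and we determine exactly when it is.

For a St\"ackel net, we show that the Newton--Ivory theorem is equivalent to Ivory's Lemma for the Green function, and that both hold if and only if the Ricci tensor is diagonal. In a suitable dielectric medium they hold for every St\"ackel net.
\end{abstract}

\tableofcontents

\section{Introduction}

Charge an ellipsoid in proportion to the width of the gap between it and an infinitely close homothetic copy. Then {\it there is no field in the cavity, and the equipotential surfaces outside are the confocal ellipsoids.} The first assertion goes back to Newton, the second to Laplace and Ivory. Ivory derived the second from the first by means of his lemma: {\it all great diagonals of a box cut out by confocal quadrics have the same length.}

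V.~Arnold \cite{Arn84} found a magnetic counterpart. {\it A suitable current along the meridians of a one-sheeted hyperboloid creates no field inside the tube, and the field outside follows the parallels.} There is a dual statement for a current along the parallels. A.~Vainshtein and B.~Shapiro \cite{VS85} extended this to Euclidean quadrics of any dimension and signature.

In curved spaces, only the electrostatic case seems to have been treated. V.~Kozlov \cite{Koz00} studied dimension three. I.~Izmestiev and S.~Tabachnikov \cite{IT} proved the Newton--Ivory theorem for ellipsoids in $\Sph^n$ and $\HH^n$, and A.~Albouy \cite{Alb} gave a shorter proof of a slightly stronger spherical statement. Two problems are raised in \cite{IT}. The first is the conjecture that the Arnold--Vainshtein--Shapiro theorem has spherical and hyperbolic versions. The second is whether Ivory's theorem extends to St\"ackel nets, where Ivory's Lemma holds by a theorem of Blaschke. The obstacle pointed out there is that the potential of a point is no longer a function of the distance.

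The present paper has three parts.

In Section \ref{quad} we prove the conjecture (Theorem \ref{main}). One coordinate-free formula gives the field for all signatures. Multiple axes are allowed, and so are the hyperbolic quadrics that cannot be diagonalized.

In $\HH^n$, Maxwell's equations do not determine the field, so one should also ask whether our solution is the sum of the fields of the current elements. Section \ref{BS} gives the complete answer (Theorem \ref{crit}). Among the quadrics confocal to an ellipsoid, it is positive for about half of the signatures and negative for the others. Thus this stronger form of the conjecture is false in general.

Section \ref{St} answers the second question. The point is that {\it Ivory's Lemma holds for the Green function itself}, so that rotational symmetry is not needed. Theorem \ref{stackel} says exactly when this happens, Theorem \ref{ell} proves it globally on an ellipsoid, and Theorem \ref{degree} treats fields of higher degree.

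\section{Quadrics of all signatures} \label{quad}

\subsection{Fields and currents}

Let $X$ be an oriented Riemannian manifold of dimension $n\ge2$, and let $1\le m\le n-1$. A \emph{current} is a closed $(m+1)$-form $J$ whose coefficients are measures. A \emph{field} of $J$ is an $m$-form $F$ that satisfies Maxwell's equations
\begin{equation} \label{max}
dF=J,\qquad d*F=0
\end{equation}
in the sense of distributions. For $m=n-1$, the form $J$ is a charge and $*F$ is its electric field, up to sign. For $n=3$ and $m=1$, this is magnetostatics. Two fields of the same current differ by a harmonic $m$-form, so on a sphere the field is unique.

\subsection{A closed and coclosed form}

Let $L$ be a field of symmetric operators on $X$ such that, for some vector field $Z$,
\begin{equation} \label{ben}
\la(\nabla_uL)v,w\ra=\la u,v\ra\la Z,w\ra+\la u,w\ra\la Z,v\ra .
\end{equation}
Such tensors are familiar from the work of Benenti and from the theory of geodesically equivalent metrics, see \cite{BM03}. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$, and put $k=n-m$. Where $\lambda_k<\lambda_{k+1}$, the tangent space splits smoothly as $V\oplus W$. Here $V$ is the sum of the eigenspaces of $\lambda_1,\dots,\lambda_k$, and $W$ is the sum of the others. Given an orientation of $W$, set
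\begin{equation} \label{omega}
\omega=\frac{\vol_W}{\sqrt\rho},\qquad \rho=\prod_{i\le k<j}(\lambda_j-\lambda_i),
\end{equation}
where $\vol_W$ is the unit $m$-form dual to $W$.

\begin{lemma} \label{harm}
The form $\omega$ is closed and coclosed.
\end{lemma}

\begin{proof}
At a given point, take an orthonormal eigenbasis $e_1,\dots,e_n$ with the dual basis $e^1,\dots,e^n$, and write $Z=\sum z_ae_a$. Below, $i\le k<j$. First order perturbation theory and (\ref{ben}) give
\[
\nabla_{e_a}\vol_W=\sum_{i,j}\frac{\delta_{ai}z_j+\delta_{aj}z_i}{\lambda_j-\lambda_i}\;e^i\wedge\iota_{e_j}\vol_W .
\]
Multiplying by $e^a$ and summing, we get
\[
d\vol_W=-\sum_{i,j}\frac{z_i}{\lambda_j-\lambda_i}\;e^i\wedge\vol_W .
\]
The function $\rho$ is the determinant of the operator $1\otimes L|_W-L|_V\otimes1$ on $V\otimes W$. Hence it is smooth, and (\ref{ben}) gives $e_i(\log\rho)=-2z_i\sum_j(\lambda_j-\lambda_i)^{-1}$. Therefore $d\vol_W=\frac12\,d\log\rho\wedge\vol_W$, that is, $d\omega=0$. Replacing $L$ by $-L$ interchanges $V$ and $W$, which gives $d*\omega=0$.
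\end{proof}

\subsection{Homeoidal currents} \label{hom}

Let $X$ be $\Sph^n$ or $\HH^n$, realized as (a sheet of) $\la x,x\ra=\kappa$, $\kappa=\pm1$, in the Euclidean or Minkowski space $\R^{n+1}$. Let $q$ be a nondegenerate quadratic form that takes both signs on $X$. Write $q$ and its dual form as
\[
q(x)=\la A^{-1}x,x\ra,\qquad q^*(x)=\la Ax,x\ra,
\]
with $A$ self-adjoint. The quadric $Q=\{q=0\}\cap X$ bounds the region $\Omega=\{q>0\}\cap X$. It is smooth, because $\grad q=2A^{-1}x\ne0$ on $Q$.

Let $q$ have $m+1$ positive and $k=n-m$ negative squares. We assume $m\ge1$; for $m=0$ the form (\ref{omega}) is a constant. To treat the other side of $Q$, replace $q$ by $-q$ and $m$ by $n-1-m$.

Let $(t_-,t_+)$ be the largest interval around $0$ that contains no eigenvalue of $A$. For $t$ in this interval, the form $q_t(x)=\la(A-t)^{-1}x,x\ra$ has the same signature as $q$. It defines the confocal quadric $Q_t$ and the region $\Omega_t$.

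Let $L$ be the operator of the restriction of $q^*$ to $T_xX=x^\perp$. The Gauss formula shows that (\ref{ben}) holds, with $Z$ the tangential part of $-\kappa Ax$. By Cramer's rule,
\begin{equation} \label{char}
\det(L-t)=\kappa\,\la\adj(A-t)x,x\ra=\kappa\det(A-t)\,q_t(x).
\end{equation}

\begin{lemma} \label{sign}
Everywhere on $X$, we have $\lambda_{k+1}>0$, and the sign of $\lambda_k$ is opposite to that of $q$. On $\overline\Omega$, the bundle $W$ has an orientation, canonical up to one overall sign. It is tangent to $Q$.
\end{lemma}

\begin{proof}
The space $x^\perp$ is the $q^*$-orthogonal complement of $A^{-1}x$, and $q^*(A^{-1}x)=q(x)$. Hence $L$ has $m$ positive and $k-1$ negative eigenvalues, and one more whose sign is that of $-q(x)$. On $Q$, the kernel of $L$ is spanned by the normal vector $A^{-1}x$, so this vector lies in $V$.

Fix a subspace $P$ of dimension $m+1$ on which $q^*$ is positive definite. At the points of $\overline\Omega$, we have $q^*\le0$ on $V$. So $V$ projects isomorphically onto $\R^{n+1}/P$, which orients $V$ and hence $W$. The set of all such $P$ is connected, so only the overall sign is a matter of choice.
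\end{proof}

\begin{definition}
The \emph{homeoidal current} on $Q$ is $J=\delta(q)\,dq\wedge\omega$.
\end{definition}

This current has density $\rho^{-1/2}$ with respect to the area of $Q$, and flows along the $(k-1)$-planes $V\cap TQ$.

\subsection{The Newton--Ivory theorem}

\begin{theorem} \label{main}
Let $Q$ be any nondegenerate quadric in $\Sph^n$ or $\HH^n$, as above.
\begin{enumerate}
\item The form $J$ is closed, and
\begin{equation} \label{F}
F=\begin{cases}\omega&\text{where } q>0,\\ 0&\text{where } q<0\end{cases}
\end{equation}
is a field of $J$. On the sphere, it is the only one.
\item This field is tangent to the confocal quadrics $Q_t$, $t_-<t\le0$, in the sense that $W\subset TQ_t$.
\item For $t_-<t<t_+$, the homeoidal currents on $Q$ and on $Q_t$, with matching signs, have the same field (\ref{F}) in $\Omega\cap\Omega_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{harm} and \ref{sign}, the form $\omega$ is smooth, closed and coclosed near $\overline\Omega$. Hence $dF=\delta(q)\,dq\wedge\omega=J$; in particular, $dJ=0$. Also $d*F=\delta(q)\,dq\wedge*\omega=0$, because $*\omega$ is a multiple of $\vol_V$ and the normal to $Q$ lies in $V$.

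Passing from $q$ to $q_t$ replaces $L$ by $L-t$. This changes neither $V$, $W$, $\rho$ nor, by continuity in $t$, the orientation. The other two claims now follow from Lemma \ref{sign}.
\end{proof}

\begin{example}[Charges]
Let $m=n-1$. Differentiating (\ref{char}) at $t=0$, we find that $\rho=\const\cdot\|\grad q\|^2$ on $Q$. So $J$ is the homeoidal charge of \cite{IT}, and the second claim says that the quadrics $Q_t$ are equipotential. On the sphere, $Q$ consists of two antipodal ellipsoids with opposite charges. This agrees with the force $\sin^{1-n}r$ used in \cite{IT}, which is the field of a charge together with an opposite charge at the antipode.
\end{example}

\begin{example}[Ellipsoidal coordinates]
If $A$ is diagonal with distinct entries, then the $\lambda_i$ are the ellipsoidal coordinates. The metric is
\[
\sum_i\frac{\prod_{j\ne i}|\lambda_i-\lambda_j|}{4|\det(A-\lambda_i)|}\,d\lambda_i^2,
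\]
and therefore
\[
\omega=\pm\prod_{k<i<j}(\lambda_j-\lambda_i)\ \bigwedge_{j>k}\frac{d\lambda_j}{2\sqrt{|\det(A-\lambda_j)|}} .
\]
For $n=3$ and $m=1$, the current follows one family of curvature lines of a one-sheeted hyperboloid and the field follows the other, as in Arnold's theorem.
\end{example}

\section{The Biot--Savart law in the hyperbolic space} \label{BS}

In this section $X=\HH^n$. We write $s=\sinh r$ and
\[
l=\min(m,n-1-m),\qquad p=n-1-l=\max(m,n-1-m).
\]
The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{The field of a current element}

Let $C_l$ be the monic Gegenbauer polynomial of degree $l$ and index $n/2-l$. It solves
\begin{equation} \label{geg}
(z^2-1)C_l''+(n+1-2l)zC_l'=l(n-l)C_l
\end{equation}
and is positive for $z\ge1$. Put $b(r)=s^{-p}C_l(\coth r)$. Then $b\sim r^{1-n}$ at zero, and $b\asymp e^{-pr}$ at infinity.

\begin{definition}
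The \emph{Biot--Savart integral} of a current $J$ is
\[
B(x)=\frac1{|\Sph^{n-1}|}\int b(r)\,\mathcal P\,\iota_vJ(y).
\]
Here $r$ is the distance from $y$ to $x$, the unit vector $v$ at $y$ points toward $x$, and $\mathcal P$ is the parallel transport from $y$ to $x$.
\end{definition}

For $m=n-1$ we get $b=s^{1-n}$, the law of attraction in \cite{IT}. For $n=3$ and $m=1$ we get $b=\cosh r/\sinh^2r$, the law of DeTurck and Gluck \cite{DG08}. Biot--Savart operators on all noncompact symmetric spaces of rank one were constructed in \cite{BS19}. We need a formula with a boundary term, so we derive one.

Fix a point $o$ and an $m$-covector $\gamma$ at $o$, and extend $\gamma$ by parallel transport along the rays. In polar coordinates, write $\gamma=\gamma_1+\gamma_2$ with $\gamma_2=dr\wedge\iota_{\partial_r}\gamma$. For a field $F$, let $f_i(r)$ be the mean value of $\la F,\gamma_i\ra$ over the sphere of radius $r$. Let $B^r(o)$ be the part of the Biot--Savart integral over the ball of radius $r$.

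\begin{lemma} \label{mean}
Let $F$ be a locally integrable field of $J$, smooth near $o$. Then
\begin{equation} \label{ode}
(s^{n-m}f_2)'=m\,s^{n-m-1}f_1,
\end{equation}
and for almost all $r$
\[
\la F(o)-B^r(o),\gamma\ra=\beta(r):=s^m\Big(uf_1-\frac{su'}m f_2\Big),\qquad u=s^{l-m}C_l(\coth r).
\]
In particular, for large $r$,
\begin{equation} \label{beta}
|\beta|\le C\cdot\begin{cases}s^l|f_1|+s^{l-1}|f_2|&\text{if }2m\le n-1,\\ s^l|f_1|+s^{l+1}|f_2|&\text{if }2m\ge n.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The forms $s^{-m}\gamma_1$ and $\sigma=s^{1-m}\iota_{\partial_r}\gamma$ are pulled back from the unit sphere in $T_oX$, and $d\sigma=m\,s^{-m}\gamma_1$. Being coclosed, $F$ is orthogonal to $d(\varphi(r)\sigma)$ for every test function $\varphi$. This is (\ref{ode}). The same computation for $*F$ and $*\gamma$ gives
\[
(s^mf_1)'=(n-m)s^{m-1}f_2+s^mf_J,
\]
where $f_J$ is the mean value of $\la\iota_{\partial_r}J,\gamma\ra$.

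Put $e=n-1-2m$. We claim that
\[
(s^{-e}u')'=m(n-m)s^{-e-2}u .
\]
For $e\ge0$, the substitution $z=\coth r$ turns this into (\ref{geg}). For $e<0$, the substitution $u=s^ew$ turns it into the same equation for $w$, with $m$ replaced by $n-1-m$.

Together, the three equations give $\beta'=us^mf_J=b\,s^{n-1}f_J$. As $u\sim r^{-m}$ at zero, $\beta(0)=f_1(0)+f_2(0)=\la F(o),\gamma\ra$. It remains to integrate, noting that $v=-\partial_r$.
\end{proof}

The next lemma shows that $b$ is the correct kernel.

\begin{lemma}
Let $J=d\alpha$, where $\alpha$ is smooth and compactly supported. Then $B$ is the field of $J$ with the least energy $\int|F|^2$.
\end{lemma}

\begin{proof}
Let $F$ be the solution of $dF=J$ with the least energy. It is orthogonal to all closed $L^2$-forms, hence coclosed and smooth. Along some sequence of radii, $|f_1|+|f_2|=o(s^{-(n-1)/2})$. By (\ref{beta}), $\beta\to0$ along this sequence if $2m\ne n$.

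If $2m=n$, we need in addition that $s^{n-m}f_2\to0$. Take $\varphi$ equal to $0$ near zero and to $1$ near infinity. Then $d(\varphi\sigma)$ is in $L^2$. By (\ref{ode}), its orthogonality to $F$ reads $\int(\varphi s^{n-m}f_2)'\,dr=0$, as needed.
\end{proof}

\subsection{The criterion}

\begin{theorem} \label{crit}
Let $J$ be the homeoidal current on a nondegenerate quadric in $\HH^n$. Its Biot--Savart integral converges absolutely at every point off the quadric. It equals the field (\ref{F}) if and only if one of the following holds:
\begin{itemize}
\item $q^*\le0$ on the light cone, and $2m\ge n-1$;
\item $q^*\ge0$ on the light cone, and $2m\le n-1$.
\end{itemize}
\end{theorem}

The condition is unchanged when $q$ is replaced by $-q$, so it is the same for the two sides of the quadric.

\begin{example}
Consider the quadrics confocal to an ellipsoid,
\[
\frac{x_1^2}{a_1-t}+\dots+\frac{x_n^2}{a_n-t}-\frac{x_0^2}{a_0-t}=0,\qquad a_0>a_1,\dots,a_n,\quad t<a_0.
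\]
Here $q^*<0$ on the light cone. So the condition says that at least $(n+1)/2$ of the numbers $a_1,\dots,a_n$ exceed $t$. In $\HH^3$ it holds for the ellipsoids and for both currents on the one-sheeted hyperboloids. It fails for the two-sheeted hyperboloids.
\end{example}

\begin{example}
For $m=n-1$, the condition says that the convex cone $q<0$ lies within the light cone. This covers the ellipsoids of \cite{IT}, and also the quadrics that touch the absolute from inside, such as horospheres. For no other quadric is (\ref{F}) the Coulomb field of the homeoidal charge.
\end{example}

The proof occupies the rest of the section.

\subsection{Behavior at infinity}

For $x\ne y$, the spaces $T_xX$ and $T_yX$ have a common hyperplane. By Cauchy interlacing, $\lambda_i(x)\le\lambda_{i+1}(y)$. Hence $\lambda_2,\dots,\lambda_{n-1}$ are bounded. Taking a point where $q<0$, we also see that $\lambda_{k+1}\ge c>0$ on all of $X$.

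On $\overline\Omega$, consider the factors $\lambda_j-\lambda_1$, $j>k$, and $\lambda_n-\lambda_i$, $1<i\le k$, of $\rho$. There are at least $l$ of each kind, and all factors of $\rho$ are at least $c$. Therefore
\begin{equation} \label{Lam}
|\omega|\le C\Lambda^{-l/2},\qquad \Lambda=(1+|\lambda_1|)(1+|\lambda_n|).
\end{equation}

A unit vector $\theta$ at $o$ defines the null vector $\xi=o+\theta$ and the ray $x=s\xi+e^{-r}o$, with the velocity $\partial_r=s\xi+e^{-r}\theta$.

\begin{lemma} \label{asym}
At the points of this ray that lie in $\Omega$, as $r\to\infty$:
\begin{enumerate}
\item[(a)] if $q^*(\xi)>0$, then $|\iota_{\partial_r}\omega|\asymp|\omega|\asymp s^{m-n}$;
\item[(b)] if $q^*(\xi)<0$, then $|\omega|\asymp s^{-m}$ and $|\iota_{\partial_r}\omega|=O(s^{-m-1})$;
\item[(c)] if $q^*(\xi)=0$ and $\xi$ is not an eigenvector of $A$, then $|\iota_{\partial_r}\omega|\asymp s^{-(n-1)/2}$.
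\end{enumerate}
The estimates (a) and (b) are uniform when $|q^*(\xi)|$ is bounded away from zero.
\end{lemma}

\begin{proof}
Let $w$ be the projection of $A\xi$ to $\{o,\theta\}^\perp$. In the splitting $T_xX=\R\partial_r\oplus\{o,\theta\}^\perp$,
\[
L=\begin{pmatrix}s^2q^*(\xi)&s\,w^T\\ s\,w&0\end{pmatrix}+O(1).
\]
If $q^*(\xi)\ne0$, then one eigenvalue is asymptotic to $s^2q^*(\xi)$, its eigenline makes an angle $O(1/s)$ with $\partial_r$, and the other eigenvalues are bounded. In case (a) this eigenvalue is $\lambda_n$, and $\rho\asymp s^{2k}$. In case (b) it is $\lambda_1$, and $\rho\asymp s^{2m}$.

In case (c) we have $w\ne0$. Then $\lambda_n\sim-\lambda_1\sim s|w|$, so $\rho\asymp s^{n-1}$, and the angle between the top eigenline and $\partial_r$ tends to $\pi/4$.

Finally, $|\iota_{\partial_r}\omega|/|\omega|$ is the length of the projection of $\partial_r$ to $W$.
\end{proof}

\subsection{Convergence}

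\begin{lemma} \label{h}
There is a positive semidefinite quadratic form $h$ of rank greater than $l$ such that $1+h\le C\Lambda$ on $X$.
\end{lemma}

\begin{proof}
The coefficients of $\adj(A-t)$ span the polynomials in $A$, and the coefficients of $\det(L-t)$ are $O(\Lambda)$. By (\ref{char}), it suffices to find $h$ of the form $\la f(A)x,x\ra$ with $f$ a polynomial.

The real generalized eigenspaces of $A$ are nondegenerate and mutually orthogonal, so all but one of them are spacelike. If $A$ has a nonreal eigenvalue, the exceptional one is a plane. We then take for $f(A)$ the projection to its complement, which has rank $n-1>l$.

Otherwise, let $\alpha$ be the exceptional eigenvalue, and let $U$ be the sum of the eigenspaces whose eigenvalues have the sign of $-\alpha$. On $U^\perp$, the form $q^*$ has the signature of $\alpha\la\,,\ra$. So $\dim U$ is $m$ or $n-1-m$, and in both cases at least $l$.

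The operator $A$ is not scalar on $U^\perp$, for otherwise $q$ would have a constant sign on $X$. So either $U^\perp$ contains one more spacelike eigenspace, or $A-\alpha$ is nilpotent and nonzero on $U^\perp$. In the first case, take the projection to that eigenspace. In the second, take the last nonzero power of $A-\alpha$ on $U^\perp$; its image is isotropic, so it has rank one and is semidefinite. Add this operator, with the appropriate sign, to the projection to $U$.
\end{proof}

\begin{lemma} \label{tail}
Let $h\ge0$ have rank greater than $l$, and let $|\omega|\le C(1+h)^{-l/2}$ on $Q$. Then the integral of $b(r)|J|$ over the exterior of the ball of radius $R$ about $o$ decays exponentially in $R$. The estimate is uniform under small perturbations of $q$ that preserve the hypothesis, with the same $C$ and $h$.
\end{lemma}

\begin{proof}
Let $Q^R$ be the part of $Q$ with $R\le r\le R+1$. By Crofton's formula, the area of a quadric within a unit ball is bounded. The function $1+h$ changes by a bounded factor over a unit distance, because $|\grad\ell|^2=\ell^2+\const$ for every linear form $\ell$. Hence the integral of $(1+h)^{-l/2}$ over $Q^R$ is at most a constant times its volume integral over the unit neighborhood of $Q^R$.

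This neighborhood lies in the shell $R-1\le r\le R+2$, and is seen from $o$ in directions from the set $\Theta_R=\{\theta:|q(o+\theta)|\le C'e^{-R}\}$. Since $s\xi=x-e^{-r}o$, we have $1+h(x)\ge c\,s^2h(o+\theta)$. As $p+l=n-1$, the powers of $e^R$ cancel, and
\[
\int_{Q^R}b\,|J|\le\const\int_{\Theta_R}h(o+\theta)^{-l/2}\,d\theta .
\]
The quadratic polynomial $q(o+\theta)$ does not vanish identically on the unit sphere. By the Remez inequality, the measure of $\Theta_R$ decays exponentially, uniformly in nearby $q$. By H\"older's inequality, it remains to check that the integrand is in $L^{1+\eta}$ for some $\eta>0$.

By the rank assumption, in suitable orthonormal coordinates
\[
h(o+\theta)\ge c\,(\theta_1^2+\dots+\theta_l^2+\ell^2),
\]
where $\ell$ is a nonzero affine function of $\theta_{l+1},\dots,\theta_n$. For fixed small $\theta_1,\dots,\theta_l$, these variables range over a sphere of dimension $p\ge1$, on which the set $|\ell|\le\delta$ has measure $O(\delta^{1/2})$. So the set $h\le\delta^2$ has measure $O(\delta^{l+1/2})$, and any $\eta$ with $l\eta<1/2$ will do.
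\end{proof}

The estimate (\ref{Lam}) and these two lemmas prove that $\int b\,|J|<\infty$.

\subsection{The condition is sufficient}

First let $q^*$ be strictly of the required sign on the light cone. Fix $o\notin Q$. By Lemma \ref{mean} and the convergence just proved, $\beta$ has a limit at infinity, and we must show that it is zero. We use (\ref{beta}) and Lemma \ref{asym}.

If $q^*>0$ and $2m\le n-1$, then $\beta=O(s^{2m-n})$. If $q^*<0$ and $2m\ge n$, then $\beta=O(s^{l-m})$. In both cases $\beta\to0$. If $q^*<0$ and $2m=n-1$, then $\beta=C_l(1)s^mf_1+o(1)$, so $s^mf_1$ has a limit. By (\ref{ode}), $ms^mf_1$ is the derivative of the bounded function $s^{m+1}f_2$. So this limit is zero.

Now let $\pm q^*\ge0$ on the light cone. By Finsler's lemma \cite{Fin37}, a quadratic form that is nonnegative on the zero cone of an indefinite form differs from a positive semidefinite one by a multiple of that form. Thus
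\[
q^*=\alpha\la x,x\ra\pm h,\qquad h\ge0.
\]
Since $L$ has eigenvalues of both signs in $\Omega$, we have $\pm\alpha<0$. For the upper sign, $L$ has $m+1$ positive eigenvalues where $q<0$. For the lower sign, it has $n-m$ negative eigenvalues where $q>0$. In either case, the rank of $h$ exceeds $l$.

Replace $h$ by $h_\epsilon=h+\epsilon\sum x_i^2$. For small $\epsilon>0$ we obtain quadrics of the same signature, for which $B=F$ is already proved. For these quadrics $\tr L=\tr A+q^*(x)=\pm h_\epsilon+O(1)$, so $1+h\le C\Lambda$ uniformly in $\epsilon$. The estimate (\ref{Lam}) is uniform as well. By Lemma \ref{tail}, the tails of the integrals are uniformly small. On compact sets, the quadrics and their currents converge smoothly as $\epsilon\to0$. Hence $B=F$ in the limit.

\subsection{The condition is necessary}

\begin{lemma} \label{null}
If $q^*$ takes both signs on the light cone, then there is a null vector $\xi$ with $q^*(\xi)=0$ and $q(\xi)>0$.
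\end{lemma}

\begin{proof}
We use the fact that, for a null vector $\xi$, every vector of $\xi^\perp\setminus\R\xi$ is spacelike. Let $\Sigma$ be the set of null vectors with $q^*(\xi)=0$ that are not eigenvectors of $A$.

\emph{The set $\Sigma$ is not empty.} Non-proportional null vectors are never orthogonal, so all null eigenvectors lie in one eigenspace $\ker(A-\alpha)$. Its codimension is at least two, for otherwise $q^*-\alpha\la\,,\ra$ would be semidefinite. So the null eigenvectors do not separate the absolute, whereas the zeros of $q^*$ do.

\emph{No eigenvector $v$ is orthogonal to all of $\Sigma$.} Otherwise, take $\xi\in\Sigma$. The tangent space of $\Sigma$ at $\xi$ is $\{\xi,A\xi\}^\perp$, so $v$ is a combination of $\xi$ and $A\xi$. Also $v\perp A\xi$, and $A\xi$ is spacelike and orthogonal to $\xi$. So $v$ is proportional to $\xi$, a contradiction.

We have $t_+<\infty$, for otherwise $q^*$ would have the signature of $-\la\,,\ra$, that is, $m=0$. Let $(t_+-t)^{-j}N$ be the leading term of $(A-t)^{-1}$ at $t_+$. The image of $N$ consists of eigenvectors. By Lemma \ref{sign}, $q_t>0$ on $\Omega$ for $0\le t<t_+$. Hence $\la Nx,x\ra\ge0$ on $\Omega$.

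It follows that $N$ is positive semidefinite. Indeed, if $j\ge2$, then $N^2=0$ and $N$ has rank one. If $j=1$, then $N$ is the orthogonal projection to an eigenspace. This eigenspace is spacelike, for otherwise $\la Nx,x\ra$ would be negative on $X$.

So we can choose $\xi\in\Sigma$ with $\la N\xi,\xi\ra>0$, and then $q_t(\xi)>0$ for $t$ close to $t_+$. If $q(\xi)>0$, we are done. Otherwise $q_t(\xi)=0$ for some $t\in[0,t_+)$; we take $t=0$ if $q(\xi)=0$. Choose $t'\in(t_-,0)$ and apply the Ivory map
\[
\xi'=T\xi,\qquad T^2=(A-t')(A-t)^{-1}=1+(t-t')(A-t)^{-1}.
\]
The right hand side has no eigenvalues in $(-\infty,0]$, so $T$ can be taken to be a real polynomial in $A$. Then $\la\xi',\xi'\ra=q^*(\xi')=0$, and
\[
q(\xi')=\frac{t'}t\,q(\xi)\quad\text{if }t>0,\qquad
q(\xi')=-t'\la A^{-1}\xi,A^{-1}\xi\ra\quad\text{if }t=0 .
\]
Both numbers are positive, the second because $A^{-1}\xi\in\xi^\perp\setminus\R\xi$.
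\end{proof}

Suppose that $B=F$. Let $\xi$ be a null vector with $q(\xi)>0$. Such vectors exist, because each point of $\Omega$ lies in a $q$-positive subspace of dimension $m+1\ge2$. Note that $\xi$ is not an eigenvector, since $q$ vanishes on null eigenvectors.

Choose $o$ so that the ray from $o$ to $\xi$ lies in $\Omega$. For $x$ on this ray and $y\in Q$, the angle $xoy$ is bounded away from zero. Hence
\[
d(x,y)\ge r+d(o,y)-\const,\qquad r=d(o,x),
\]
and by the law of sines $\sin\angle oxy=O(e^{-r})$. The integrand of $B(x)$ is annihilated by the direction of the geodesic $xy$. As $\int b\,|J|$ converges at $o$, we obtain
\[
|B(x)|=O(s^{-p}),\qquad|\iota_{\partial_r}B(x)|=O(s^{-p-1}).
\]
Compare this with Lemma \ref{asym}. Case (c) is impossible, because $p+1>(n-1)/2$. By Lemma \ref{null}, $q^*$ does not change sign on the light cone. Case (a) forces $n-m\ge p+1$, that is, $2m\le n-1$. Case (b) forces $m\ge p$, that is, $2m\ge n-1$. Theorem \ref{crit} is proved. \qed

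\section{St\"ackel nets} \label{St}

\subsection{St\"ackel metrics and their curvature}

Let $\Pi=\prod[a_i,b_i]$, and let $S$ be a smooth invertible matrix function on $\Pi$ whose $i$-th row depends only on $x_i$. A Riemannian metric $\sum H_i^2dx_i^2$ is \emph{St\"ackel} if $H_i^{-2}=(S^{-1})_{1i}$ for such an $S$. Then $H_i^{-2}\det S$ is a cofactor, and does not depend on $x_i$. In particular, for $i\ne j$,
\begin{equation} \label{cof}
\partial_i\partial_j\log H_i=\partial_i\partial_j\log H_j=\tfrac12\,\partial_i\partial_j\log|\det S| .
\end{equation}
Put $e_l=\partial_l/H_l$; in this section $l$ is just an index. In orthogonal coordinates, the curvature components with four distinct indices vanish. For a St\"ackel metric and distinct $i,j,l$, Eisenhart's formula \cite{Eis34} reads
\begin{equation} \label{eis}
K_l^{ij}:=\la R(\partial_i,e_l)e_l,\partial_j\ra=-\tfrac32\,\partial_i\partial_j\log H_l .
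\end{equation}
The off-diagonal Ricci components are $\Ric_{ij}=\sum_{l\ne i,j}K_l^{ij}$.

\subsection{Ivory's Lemma for the Green function}

Fill $\Pi$ with a medium of smooth permittivity $\varepsilon>0$; the vacuum is $\varepsilon=1$. The potential $U$ of a charge $\mu$ solves $-\dv(\varepsilon\grad U)=\mu$. Let each face of $\Pi$ be either grounded (Dirichlet condition) or insulated (Neumann condition), with at least one grounded. Denote by $G(x,y)$ the potential at $x$ of a unit charge at $y$.

\begin{theorem} \label{stackel}
For a St\"ackel metric, the following are equivalent.
\begin{enumerate}
\item[(a)] \emph{(Ivory's Lemma.)} $G(x,y)=G(x',y')$ whenever $xy$ and $x'y'$ are great diagonals of the same coordinate parallelepiped in the interior of $\Pi$.
\item[(b)] \emph{(Newton--Ivory theorem.)} Let $a_i<c<b_i$, and let $x_i=b_i$ be the only grounded face. Then the hypersurface $x_i=c$ carries a nonzero charge of continuous density whose potential is constant for $x_i\le c$ and depends only on $x_i$ for $x_i\ge c$. This holds for all $i$ and $c$.
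\item[(c)] The function $\phi=\varepsilon H_1\cdots H_n/|\det S|$ is a product of functions of one variable.
\item[(d)] $\Ric_{ij}=\frac32\,\partial_i\partial_j\log\varepsilon$ for all $i\ne j$.
\end{enumerate}
In particular, (a) does not depend on which faces are grounded.
\end{theorem}

For $\varepsilon=1$, condition (c) is Robertson's condition for the separation of variables \cite{Rob28}, and its equivalence with (d) is due to Eisenhart. The weight $\det S$ was used by Kress and Matveev \cite{KM25} to quantize arbitrary St\"ackel systems. The link with (b) is a version of Lam\'e's criterion for isothermal families. The main point of the theorem is the equivalence of these conditions with (a).

\begin{proof}
By (\ref{cof}) and (\ref{eis}), $\partial_i\partial_j\log\phi=\partial_i\partial_j\log\varepsilon-\frac23\Ric_{ij}$. So (c) and (d) are equivalent. By the cofactor property,
\[
\mathcal L:=\varepsilon^{-1}\dv(\varepsilon\grad)=\sum_iH_i^{-2}\big(\partial_i^2+(\partial_i\log\phi)\,\partial_i\big).
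\]

(b)$\Rightarrow$(c). For $x_i>c$, the potential is a nonconstant function $U(x_i)$ with $U''+(\partial_i\log\phi)U'=0$. Then $U'$ has no zeros, so $\partial_i\log\phi$ depends only on $x_i$. Let $c$ tend to $a_i$.

(c)$\Rightarrow$(b). Let $\phi=\prod\phi_i(x_i)$. Replace $dx_i$ by $dx_i/\phi_i$, and multiply the $i$-th row of $S$ by $\phi_i^2$. This makes $\phi=1$. Now $U=b_i-\max(x_i,c)$ is the potential of the charge of density $\varepsilon/H_i$ on $x_i=c$.

(c)$\Rightarrow$(a). Again let $\phi=1$, so that $\mathcal L$ is self-adjoint in $L^2(\Pi,|\det S|\,dx)$. Consider the equations
\[
-\psi_i''=\Big(\sum_j\alpha_jS_{ij}(x_i)\Big)\psi_i,\qquad i=1,\dots,n,
\]
with common real parameters $\alpha_1,\dots,\alpha_n$ and with the given Dirichlet or Neumann conditions at $a_i$ and $b_i$. We use the completeness theorem of multiparameter Sturm--Liouville theory \cite{Bro72,Vol88}: if $S$ is continuous and $\det S\ne0$ on $\Pi$, then $L^2(\Pi,|\det S|\,dx)$ has an orthonormal basis of products $\psi=\prod\psi_i(x_i)$ of real solutions.

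Each product satisfies $-\mathcal L\psi=\alpha_1\psi$. So the heat kernel of $\mathcal L$ is
\[
p_t(x,y)=\sum_\psi e^{-\alpha_1t}\prod_i\psi_i(x_i)\psi_i(y_i).
\]
Every term is invariant under each exchange $x_i\leftrightarrow y_i$. The same is then true of $G=\int_0^\infty p_t\,dt$, and this is (a).

(a)$\Rightarrow$(d). The operator $\varepsilon^{1/2}\mathcal L\varepsilon^{-1/2}$ is the Laplacian plus a potential. The small time expansion of its heat kernel \cite[Chapter 2]{BGV} gives, near an interior point of the diagonal and for large $N$,
\[
G=\sum_{j=0}^Nu_j(x,y)\,\Phi_j(d)+w(x,y),\qquad \Phi_j(d)=\int_0^1(4\pi t)^{-n/2}e^{-d^2/4t}\,t^j\,dt .
\]
Here $d=d(x,y)$, and $u_j,w$ are of class $C^2$. They can be taken symmetric in $x$ and $y$, since $G$ is. Write $x=z+v/2$ and $y=z-v/2$ in the coordinates. The leading coefficient is
\begin{align*}
u_0&=\big(\varepsilon(x)\varepsilon(y)\big)^{-1/2}\Big(1+\tfrac1{12}\Ric(v,v)+O(|v|^3)\Big)\\
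&=\varepsilon(z)^{-1}\Big(1+\sum_{i,j}\big(\tfrac1{12}\Ric_{ij}-\tfrac18\,\partial_i\partial_j\log\varepsilon\big)v_iv_j+O(|v|^3)\Big).
\end{align*}
Let $v\to0$ along a line on which all $v_j\ne0$, and change the sign of one $v_i$. By (a), $G$ does not change. Neither does $d$, by Blaschke's theorem that the great diagonals of a small St\"ackel parallelepiped have equal lengths \cite{Bla28,IT}. By symmetry, each $u_j$ and $w$ change by $O(|v|^2)$. But $\Phi_0\to\infty$ and $\Phi_j=o(\Phi_0)$ for $j\ge1$. So $u_0$ changes by $o(|v|^2)$. Hence the quadratic form in the last display is diagonal, which is (d).
\end{proof}

\begin{corollary}
Ivory's Lemma for the Green function and the Newton--Ivory theorem hold for every St\"ackel net in the medium $\varepsilon=|\det S|/(H_1\cdots H_n)$. This medium is unique up to factors that depend on one variable. In the vacuum, they hold if and only if the Ricci tensor is diagonal in the net.
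\end{corollary}

\begin{example}
The Ricci tensor is diagonal for all Liouville nets and for all St\"ackel nets of Einstein metrics. It is also diagonal on intersections of confocal quadrics, where $H_l^2$ is a function of $\lambda_l$ times $\prod_{j\ne l}|\lambda_l-\lambda_j|$, so that (\ref{eis}) vanishes. On the other hand, the metric
\[
dx_1^2+dx_2^2+\frac{dx_3^2}{x_1+x_2}
\]
is St\"ackel and has $\Ric_{12}=-\frac34(x_1+x_2)^{-2}$. In the vacuum, it satisfies Ivory's Lemma for distances, but not the Newton--Ivory theorem.
\end{example}

\subsection{On ellipsoids}

The ellipsoid is the example singled out in \cite{IT}. Here no boundary conditions are needed. Let
\[
E=\Big\{\sum_{i=0}^n\frac{x_i^2}{a_i}=1\Big\}\subset\R^{n+1},\qquad0<a_0<\dots<a_n,
\]
with the ellipsoidal coordinates $\lambda_i\in[a_{i-1},a_i]$, $i=1,\dots,n$. Let $p_t$ be the heat kernel of $E$, and let $G=\int_0^\infty(p_t-1/\vol E)\,dt$ be its Green function.

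\begin{theorem} \label{ell}
Let $x',y'\in E$ be obtained from $x,y\in E$ by exchanging some of their ellipsoidal coordinates, each point staying in its orthant. Then $p_t(x,y)=p_t(x',y')$, and $G(x,y)=G(x',y')$ for $x\ne y$.
\end{theorem}

\begin{proof}
The $\lambda_i$ are the eigenvalues of the smooth operator field $L$ given by the restriction of $\sum a_idx_i^2-(\sum x_idx_i)^2$ to $E$. In the coordinates $\tau_i$ defined by $d\tau_i^2=\lambda_i\,d\lambda_i^2/(4\prod_j|a_j-\lambda_i|)$, the metric is $\sum_i\prod_{j\ne i}|\lambda_i-\lambda_j|\,d\tau_i^2$. Hence
\[
D_\mu:=\dv\big(\adj(\mu-L)\grad\big)=\sum_i(-1)^{n-i}\prod_{j\ne i}\frac{\mu-\lambda_j}{\lambda_i-\lambda_j}\,\frac{\partial^2}{\partial\tau_i^2}.
\]
These operators are smooth and symmetric on $E$, and they commute for all values of $\mu$ \cite{MT01,KM25}. They also commute with the reflections in the coordinate hyperplanes. The coefficient of $\mu^{n-1}$ is the Laplacian, whose eigenspaces are finite-dimensional. So $L^2(E)$ has an orthonormal basis of real joint eigenfunctions $\psi$, each even or odd under every reflection.

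We have $D_\mu\psi=f(\mu)\psi$ for a polynomial $f$. Putting $\mu=\lambda_i$ gives
\[
\partial^2\psi/\partial\tau_i^2=(-1)^{n-i}f(\lambda_i)\,\psi .
\]
The face $\lambda_i=a_i$ of an orthant lies in the hyperplane $x_i=0$, and $\partial/\partial\tau_i$ is normal to it. By parity, either $\psi$ or $\partial\psi/\partial\tau_i$ vanishes on this face. So, as a function of $\tau_i$, $\psi$ is a multiple of one fixed solution of the above equation. Thus $\psi$ is a product $\prod\psi_i(\tau_i)$, up to a sign that depends on the orthant. It follows that $\psi(x)\psi(y)=\psi(x')\psi(y')$, and it remains to sum over the basis.
\end{proof}

\subsection{Fields of higher degree}

We return to a St\"ackel metric on $\Pi$, in the vacuum. For a set $I$ of $m$ indices, let $dx_I=\bigwedge_{i\in I}dx_i$. Say that \emph{the Newton--Ivory theorem holds in degree $m$} if, for all $I$, $j\notin I$ and $a_j<c<b_j$, some current on $x_j=c$ has a field that vanishes for $x_j<c$ and is a nowhere zero multiple of $dx_I$ for $x_j>c$.

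\begin{theorem} \label{degree}
The Newton--Ivory theorem holds in degree $m$ if and only if
\begin{itemize}
\item the Ricci tensor is diagonal, when $m=1$ or $m=n-1$;
\item the Weyl operator is diagonal in the basis $e_i\wedge e_j$, when $n=2m\ge4$;
\item the curvature operator is diagonal in this basis, in all other cases.
\end{itemize}
\end{theorem}

\begin{proof}
If $f\,dx_I$ is closed and coclosed, then cutting it off along $x_j=c$ gives a field, as in Theorem \ref{main}. So the question is whether such forms exist with $f\ne0$.

The form is closed if and only if $f$ depends only on the $x_i$ with $i\in I$. It is coclosed if and only if $fw_I$ depends only on the other coordinates, where $w_I=\prod_{l\notin I}H_l/\prod_{l\in I}H_l$. Such an $f$ exists if and only if $\partial_i\partial_j\log w_I=0$ for all $i\in I$ and $j\notin I$. By (\ref{cof}) and (\ref{eis}), this says that
\[
\sum_{l\notin I,\ l\ne j}K_l^{ij}=\sum_{l\in I,\ l\ne i}K_l^{ij}.
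\]
For $m=1$ and $m=n-1$, this is $\Ric_{ij}=0$. Otherwise both sums are nonempty. Exchanging one index between them shows that $K_l^{ij}=K^{ij}$ does not depend on $l$, and the condition becomes $(n-2m)K^{ij}=0$. If $n\ne2m$, this means that all $K_l^{ij}$ vanish. If $n=2m$, it only requires the vanishing of $K_l^{ij}-\Ric_{ij}/(n-2)$, and these are the off-diagonal components of the Weyl tensor.
\end{proof}

In particular, on intersections of confocal quadrics the theorem holds in every degree.

\subsection{A final remark}

Two related questions are not addressed here. We proved Ivory's Lemma for the Green kernel on functions only. It is natural to ask whether the curvature conditions of Theorem \ref{degree} imply a version of it for the mutual inductance of two currents. Also, Arnold's theorem on hyperbolic hypersurfaces of higher degree, carried over to $\Sph^n$ and $\HH^n$ in \cite{IT}, concerns charges only, and we do not know whether it has a magnetic counterpart.

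\end{document}
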